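\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}

\title{Moments of every order in the Erd\H os--Kac theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the $k$th moment in the Erd\H os--Kac theorem asymptotically, however fast $k$ grows. Previously this was known for $k=O(\log\log x)$. The proof rests on an asymptotic formula for the number of integers up to $x$ with exactly $m$ distinct prime factors, which reaches the largest possible values of $m$.
\end{abstract}

\maketitle

\noindent Write $\omega(n)$ for the number of different primes dividing $n$, and put $X=\log x$ and $L=\log\log x$. Hardy and Ramanujan [7] found that $\omega(n)$ is close to $L$ for most $n\le x$, and Erd\H os and Kac [2] found that $(\omega(n)-L)/\sqrt L$ is asymptotically Gaussian. Both facts can be read off from the moments
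\[
M_k(x)=\sum_{n\le x}(\omega(n)-L)^k,
\]
which were evaluated for fixed $k$ by Delange [1] and Halberstam [6]. What happens if $k$ grows with $x$? With $C_k=k!/(2^{k/2}\Gamma(k/2+1))$, Granville and Soundararajan [5] proved that
\[
M_k(x)=C_k\,xL^{k/2}\big(1_{2\mid k}+O(k^{3/2}/\sqrt L)\big)\qquad(k\le L^{1/3}).\tag{1}
\]
Gorodetsky [4] showed that the Gaussian behaviour ends here, and obtained asymptotics for all $k=O(L)$. Define $r>0$ by $r(e^r-1)=k/L$, and set
\[
H(z)=\frac1{\Gamma(z)}\prod_p\Big(1+\frac z{p-1}\Big)\Big(1-\frac1p\Big)^z,\qquad
\xi_k=1+(-1)^k\exp\Big(-\frac{k^{3/2}}{3\sqrt L}\Big).
\]
His Theorem 1.2 covers bounded $k$. Together with his Proposition 2.7 and Stirling's formula, it gives
\[
M_k(x)\sim P_k(x):=\xi_k\,\frac{k!\,xH(e^r)\,e^{L(e^r-1-r)}}{r^k\sqrt{2\pi(k+Lr^2e^r)}}\qquad(k\to\infty,\ k=O(L)).\tag{2}
\]

In this article we remove the restriction on $k$. As $k$ increases, the moment is carried by integers with more and more prime factors. We therefore need to know $\pi_m(x)=\#\{n\le x:\omega(n)=m\}$ all the way up to
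\[
K=\max_{n\le x}\omega(n)=\frac XL\Big(1+\frac{1+o(1)}L\Big).
\]
Sathe and Selberg [12] evaluated $\pi_m(x)$ for $m\ll L$, and Hensley [8] for $m$ nearly as large as $L^2$. Hildebrand and Tenenbaum [9] introduced a saddle point in two variables and reached $m\le X/L^2$. Kerner [11] reached $m\le(1+(1-\varepsilon)/L)X/L$ (we quote this range from [13]). This leaves out about $\varepsilon X/L^2$ values of $m$, and these turn out to be the ones that matter once $k/X$ is large. There the only estimates we know of are for logarithms, as in the work of Erd\H os and Nicolas [3].

Our formulas use the saddle point of [9]. For real $u$ and $\sigma>1$ let
\[
f(u,\sigma)=\log\sum_{n\ge1}\frac{e^{u\omega(n)}}{n^\sigma}=\sum_p\log\Big(1+\frac{e^u}{p^\sigma-1}\Big),\qquad D=f_{uu}f_{\sigma\sigma}-f_{u\sigma}^2>0 .
\]
Let $N_m$ be the product of the first $m$ primes, and interpolate $\log N_\mu$ linearly between integers. Define $\kappa$ by $N_\kappa=x$, so that $K=\lfloor\kappa\rfloor$. Rankin's trick gives
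\[
\pi_m(x)\le e^{g(m)},\qquad\text{where}\quad g(\mu)=\inf_{u,\sigma}\big(f(u,\sigma)+\sigma X-u\mu\big),\tag{3}
\]
and $g$ is concave on $(0,\kappa]$. If $0<\mu<\kappa$, then $(\mu,X)$ is interior to the convex hull of the points $(\omega(n),\log n)$. The strictly convex function in (3) then tends to infinity as $|u|+\sigma\to\infty$ or $\sigma\to1$. So it has a unique minimum $(u(\mu),\sigma(\mu))$, at which $f_u=\mu$ and $f_\sigma=-X$. Differentiation gives $g'=-u$ and $u'=f_{\sigma\sigma}/D>0$. Every real $u$ occurs: we may solve $f_\sigma=-X$ for $\sigma$, and then $0<f_u<\kappa$ by Jensen's inequality.

It follows that for each $k\ge1$ there is exactly one $\nu\in(L,\kappa)$ with
\[
u(\nu)\,(\nu-L)=k .
\]
With everything evaluated at $\mu=\nu$, put
\[
\frac1v=\frac{f_{\sigma\sigma}}D+\frac{u^2}k,\qquad \Theta=\sum_{j\in\Z}e^{-2\pi^2j^2v}\cos(2\pi j\nu).
\]
With everything evaluated at $\mu=m$, put $\Pi_m(x)=e^{g(m)}/(2\pi\sigma\sqrt D)$. Finally let $\Gamma^*(z)=\Gamma(z)/(\sqrt{2\pi}z^{z-1/2}e^{-z})$. Throughout, $x$ is large, $A,A_1,A_2$ are large absolute constants, and $c$ is a small positive absolute constant which may change from line to line.

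\begin{theorem}
{\rm(i)} If $k\le X^{11/8}$ and $\min(k,x)\to\infty$ then, evaluating at $\mu=\nu$,
\[
M_k(x)\sim\frac{\xi_k\,\Theta}{\Gamma^*(e^u)}\cdot\frac{k!\,x^\sigma e^{f(u,\sigma)}}{2\pi\sigma\,u^kX^u\sqrt{kf_{\sigma\sigma}+u^2D}} .\tag{4}
\]
For $k\ge A_1L$ the ratio of the two sides is $1+O((L/k)^c)$. Moreover $\Theta\to1$ if $k=o(X^{4/3}/L)$, and $v\asymp X^4/(kL)^3$ if $k\ge X^{5/4}$.

{\rm(ii)} If $k>X^{11/8}$ and $m=\min(\lfloor\nu\rfloor,K-1)$, then
\[
M_k(x)=\big(1+O(X^{-c})\big)\big(\Pi_m(x)(m-L)^k+\Pi_{m+1}(x)(m+1-L)^k\big),
\]
where $\Pi_K(x)$ is to be replaced by $\pi_K(x)$ if $\log(x/N_K)<X^{-1/100}$.

{\rm(iii)} If $k\ge A_2X^{3/2}/L$, then $M_k(x)=(1+O(e^{-\sqrt X}))\,\pi_K(x)(K-L)^k$.
\end{theorem}

So a new transition occurs at $k\asymp X^{4/3}/L$. There the moments begin to notice that $\omega(n)$ is an integer, and a periodic factor appears. Some exception of the kind made in (ii) is unavoidable. Indeed $\pi_K(x)$ jumps from $1$ to $2$ at $x=N_Kp_{K+1}/p_K$, where $p_j$ is the $j$th prime, so by (iii) no main term continuous in $x$ can be correct there.

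The theorem also shows how far the explicit formula (2) remains true.

\begin{corollary}
If $x\to\infty$, $k/L\to\infty$ and $\log k=o(L)$, then
\[
M_k(x)=P_k(x)\exp\Big(-\Big(\frac12+o(1)\Big)\frac{k\log(k/L)}{L^2}+o(1)\Big).
\]
In this range, $M_k(x)\sim P_k(x)$ if and only if $k=o(L^2/\log L)$.
\end{corollary}

Behind Theorem 1 lies the following result. Call an integer $m$ \emph{admissible} if $m\ge AL$ and $\log(x/N_m)\ge X^{-1/100}$. Every $m$ with $AL\le m\le K-1$ is admissible. So is $K$, unless $x$ lies just above $N_K$.

\begin{theorem}
Uniformly for admissible $m$ we have $\pi_m(x)=\Pi_m(x)\big(1+O((L/m)^c)\big)$.
\end{theorem}

Both theorems will come from a proposition about a random integer. Given $u>0$ and $\sigma>1$, choose $\mathbf n$ with $\Prob(\mathbf n=n)=e^{u\omega(n)-f}n^{-\sigma}$. The exponents $a_p$ of the primes in $\mathbf n$ are independent. Put
\[
W=\omega(\mathbf n),\qquad Y=\sigma\log\mathbf n-uW,\qquad y=e^{u/\sigma},\qquad \ell=\log y,\qquad\tau_p=\sigma\log(p/y).
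\]
For real $\theta,t$ write $Z=\theta W+tY=\sum_pZ_p$, where $Z_p$ depends only on $a_p$, and set
\[
Q(\theta,t)=\Var Z,\qquad Q_3(\theta,t)=\sum_p\E|Z_p-\E Z_p|^3,\qquad\phi(\theta,t)=\E e^{i(Z-\E Z)} .
\]
The Hessian of $f$ is the covariance matrix of $(W,-\log\mathbf n)$, so the quadratic form $Q$ has determinant $\Delta=\sigma^2D$.

The contribution of $p$ to $Y$ is least when $a_p=1$ if $p\le y$, and when $a_p=0$ if $p>y$. Its other values exceed the least by $|\tau_p|$, or by $\max(\tau_p,0)+i\sigma\log p$ with $i\ge1$. Let $\mathcal E$ be the multiset of all these \emph{excesses}, over all $p$, and let $B_j=\sum_{E\in\mathcal E}E^je^{-E}$. Since $\Prob(\mathbf n=n)$ is proportional to $e^{-Y}$, an excess $E$ occurs with probability at most $e^{-E}$. Comparing $Z_p$ with its value at the minimizing exponent gives
\[
Q\ll B_0\theta^2+B_2t^2,\qquad Q_3\ll B_0|\theta|^3+B_3|t|^3.\tag{5}
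\]
Summing over $i$, we have
\[
B_j\ll\sum_pe^{-|\tau_p|}(1+|\tau_p|)^j+\sqrt y\qquad(0\le j\le3).\tag{6}
\]
Replacing the primes by all integers, we have
\[
\sum_{E\in\mathcal E}e^{-E/2}\ll1+\sum_{n\ge1}\min(n/y,y/n)^{\sigma/2}\ll1+y/\sigma\qquad(\sigma\ge4).\tag{7}
\]
If $y$ is large and $\sigma\le y^{2/3}$, then the Brun--Titchmarsh inequality gives, for $i\ge0$,
\[
\#\{p\le y:\ i\le|\tau_p|<i+1\}\ll y/u,\qquad\#\{p>y:\ i\le\tau_p<i+1\}\ll e^{i/\sigma}y/u.\tag{8}
\]

Unless we say otherwise, $(u,\sigma)$ is now the saddle point at $\mu$, so that $\E W=\mu$ and $\E\log\mathbf n=X$. Put
\[
\eta=1-\frac1\sigma,\qquad h=\eta u,\qquad U=\frac y{1+h},\qquad V=y\log\Big(1+\frac1h\Big),\qquad w(\tau)=\frac{ye^{-\eta\tau}}{u+\tau},
\]
and observe that $\int_0^\infty w(\tau)\,d\tau=y\int_0^\infty e^{-\lambda}(h+\lambda)^{-1}d\lambda\asymp V$.

\begin{lemma}
Let $AL\le\mu<\kappa$. Then $e^u\ge\mu/(2L)$, and
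\[
y\gg(\mu/L)^{1/2},\qquad X\asymp y/\eta,\qquad\mu\asymp\sigma V,\qquad y/u\ll U\le V.\tag{9}
\]
In particular $y$ is large and $y/\ell\ll\mu$. Furthermore,
\begin{align}
&\text{if }\mu\le X^{2/3}\text{ then}\quad\sigma\le2,\quad e^u\asymp y\asymp U\asymp\mu/L,\quad V\asymp\mu;\tag{10}\\
&\text{if }\sigma\ge2\text{ then}\quad y\asymp X,\quad U\asymp V\asymp y/u,\quad\mu\asymp X/L.\tag{11}
\end{align}
\end{lemma}

\begin{proof}
With $q_p=e^u/(e^u+p^\sigma-1)$, the saddle point equations read $\mu=\sum q_p$ and $X=\sum q_p\log p/(1-p^{-\sigma})$. The second gives $\sum_{p>x}q_p\le1$. So the first gives $\mu\le e^u(L+O(1))+1$, whence $e^u\ge\mu/(2L)$. Now
\[
q_p\asymp\min(1,(y/p)^\sigma)=\int_{\max(y,p)}^\infty\sigma y^\sigma\lambda^{-\sigma-1}d\lambda,
\]
and Chebyshev's upper bound yields $X\ll y/\eta$. Thus $y\gg X$ if $\sigma\ge2$, while $y\ge e^{u/2}$ if $\sigma\le2$. In both cases $y\gg(\mu/L)^{1/2}$. As $y$ is large, Chebyshev's bounds now give $X\asymp y/\eta$ and $\mu\asymp\sigma\int_0^\infty w$. The rest of (9), and (11), are immediate. If $\mu\le X^{2/3}$ then $y\ll X^{3/4}$, so $\eta\asymp y/X$ and $h\asymp y\ell/X$ are small, and $\log(1+1/h)\asymp L$. Since $e^u=ye^h$, we obtain (10).
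\end{proof}

Call $\mu\in[AL,\kappa)$ \emph{regular} if $\sigma\le y^{0.41}$. Let $\epsilon=(u/y)^{1/2}$ if $\mu$ is regular, and $\epsilon=y^{-1/200}$ otherwise. Put $T=y^{1/200}$, so that always $\epsilon\le1/T$.

\begin{proposition}
Suppose that $\mu$ is regular, or is an admissible integer. Then:

{\rm(a)} $\theta^2+t^2\ll\epsilon^2Q$ and $Q_3\ll\epsilon Q^{3/2}$ for all $\theta,t$, and $\Delta\ll X^3$.

{\rm(b)} The integral of $|\phi|$ over the region $|\theta|\le\pi$, $|t|\le T$, $Q\ge y^{1/1000}$ is $\ll y^{-1}\Delta^{-1/2}$.

{\rm(c)} If $\mu$ is regular, then $Q\asymp V\theta^2+Ut^2/\eta^2$, and so $\Delta\asymp UV/\eta^2$.
\end{proposition}

\begin{proof}[Deduction of Theorem 3]
Take $\mu=m$, and let $\psi(\lambda)=e^\lambda1_{\lambda\le0}$. Since $\E Y=\sigma X-um$, we have exactly
\[
\pi_m(x)=e^{g(m)}\,\E\big[\psi(Y-\E Y)1_{W=m}\big].
\]
Selberg's construction (see [14]) provides a majorant and a minorant for the indicator function of any interval. They are continuous and uniformly bounded, lie within $O(1/T)$ of the indicator in $L^1$, and have Fourier transforms supported in $[-T,T]$. Integrating them through the identity $\psi=\int_0^\infty1_{[-a,0]}\,e^{-a}da$, we obtain functions $\psi_-\le\psi\le\psi_+$ for which $\widehat\psi_\pm(t)=\int\psi_\pm(\lambda)e^{-it\lambda}d\lambda$ is supported in $[-T,T]$ and equals $(1-it)^{-1}+O(1/T)$. By Fourier inversion,
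\[
\E\big[\psi_\pm(Y-\E Y)1_{W=m}\big]=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-T}^T\widehat\psi_\pm(t)\phi(\theta,t)\,dt\,d\theta .
\]
On the ellipse $Q\le y^{1/1000}$, part (a) shows that $|\theta|$, $|t|$ and $Q_3$ are all $O(y^{-1/300})$. Each $\Var Z_p\le Q_3^{2/3}$ is then small, and Taylor expansion of the factors of $\phi$ gives $\phi=e^{-Q/2}(1+O(Q_3))$. The ellipse therefore contributes $(1+O(y^{-1/300}))/(2\pi\sqrt\Delta)$. The remaining region is negligible by (b), and (9) completes the proof.
\end{proof}

\begin{proof}[Deduction of Theorem 1 {\rm(i)} for $k\ge A_1L$]
Put
\[
G(\mu)=g(\mu)+k\log(\mu-L),\qquad J(\mu)=-G''(\mu)=u'(\mu)+\frac k{(\mu-L)^2}.
\]
Then $G$ is concave on $(L,\kappa]$, it is greatest at $\nu$, and $J(\nu)=1/v$. The plan is to show that $G$ is nearly quadratic near $\nu$, and then to sum Theorem 3.

We first record sizes at $\nu$. By (10), $u(2AL)\ll1$. So by choosing $A_1$ large we can make $\nu/L$ as large as we please, and then $k\asymp u\nu\gg y$. We have $\nu/L\gg(k/L)^{1/3}$; this follows from (10) if $\nu\le X^{2/3}$, and is trivial otherwise. Hence $y\gg(k/L)^{1/6}$. If $\sigma\le2$ then $k\ll X$, and if $\sigma\ge2$ then $k\asymp\sigma X$ by (11). In either case $\sigma\ll y^{3/8}$, so $\nu$ is regular. At any regular point, (c) gives
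\[
u'=Q(u,1)/\Delta\asymp1/V+h^2/U.\tag{12}
\]
Consequently
\[
1/\nu\ll1/v\ll u^3/y\ll y^{1/8}\ell^3,\tag{13}
\]
and $1/v\asymp u^3/y\asymp(kL)^3/X^4$ when $\sigma\ge2$. This proves the assertion about $v$, and also the one about $\Theta$ when $k/L\to\infty$.

Next we show that the saddle point moves slowly. Let $\mathcal H$ be the Hessian of $f$ at a regular $\mu$. Differentiating the saddle point equations gives $\mathcal H\,(u',\sigma')^{\mathrm t}=(1,0)^{\mathrm t}$. Therefore
\[
Z^*=u'W-\sigma'\log\mathbf n=\sigma(\log y)'\,W-(\log\sigma)'\,Y
\]
has variance $u'$. By (a), $(\log y)'$ and $(\log\sigma)'$ are $O(\epsilon\sqrt{u'})$. If $Z$ is any fixed linear combination of $W$ and $\log\mathbf n$, then H\"older's inequality and (a) give
\[
\frac d{d\mu}\Var Z=\sum_p\E\big[(Z_p-\E Z_p)^2(Z_p^*-\E Z_p^*)\big]\ll\epsilon\sqrt{u'}\,\Var Z .
\]
So the logarithmic derivatives of $f_{\sigma\sigma}$, $D$ and $u'$ are also $O(\epsilon\sqrt{u'})$. That of $k/(\mu-L)^2$ is $O(\sqrt{J/k})$, and $k^{-1/2}\ll\epsilon(\nu)$.

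With $y$ and $\epsilon$ taken at $\nu$, let $R=y^{1/100}$ and $\Lambda=R(1+\sqrt v)$. By (13) we have $\Lambda\le\nu/4$ and
\[
\epsilon(\Lambda/\sqrt v)^3\ll R^3\big((u/y)^{1/2}+u^5/y^2\big)\ll y^{-1/12}.
\]
Let $\mu$ move away from $\nu$ by at most $2\Lambda$. As long as $y$, $\sigma$ and $J$ stay within a factor $2$ of their values at $\nu$, the point $\mu$ stays regular, and the logarithms of $y,\sigma,D,J$ change by $O(\epsilon\Lambda/\sqrt v)$. This change is small, and $u\to\infty$ at $\kappa$. So by continuity $\nu+2\Lambda<\kappa$, and for all $|\mu-\nu|\le2\Lambda$,
\[
G(\mu)=G(\nu)-\frac{(\mu-\nu)^2}{2v}+O(y^{-1/12}),\qquad\Delta(\mu)=\Delta(\nu)\big(1+O(y^{-1/12})\big).\tag{14}
\]
In particular the integers $m$ with $|m-\nu|\le\Lambda$ are admissible.

Let $\Sigma=\sum_{m\in\Z}e^{-(m-\nu)^2/2v}$, so that $\Sigma\gg(1+\sqrt v)e^{-1/(8v)}$. For $|m-\nu|>\Lambda$, concavity and (14) give $G(m)-G(\nu)\le-\Lambda|m-\nu|/(3v)$. Since $\Lambda^2/v\ge R^2(1+1/v)$, we deduce that
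\[
\sum_{\substack{L<m\le K\\|m-\nu|>\Lambda}}e^{G(m)-G(\nu)}\ll(1+\sqrt v)e^{-\Lambda^2/(3v)}\ll e^{-R^2/3}\,\Sigma,\tag{15}
\]
and the same bound holds for the tail of $\Sigma$. By Theorem 3 and (14), the terms with $|m-\nu|\le\Lambda$ contribute to $M_k(x)=\sum_m\pi_m(x)(m-L)^k$ the amount
\[
\frac{e^{G(\nu)}\,\Sigma}{2\pi\sqrt{\Delta(\nu)}}\big(1+O((L/k)^c)\big).\tag{16}
\]

We now check that the other terms fit into this error. If $\nu\ge X^{1/2}$ then $y\gg X^{1/5}$. The terms with $m>L$ are then negligible by (3), (15) and $\Delta\ll X^3$.

If $\nu<X^{1/2}$ then $\Sigma\gg1$. Throughout $[\nu/2,2\nu]$ we have $\Delta\asymp X^2L$ and $J\gg1/\nu$, by (10), (c) and (12). For $m$ in this interval we use (15) with the bound $\pi_m(x)\ll e^{g(m)}\Delta(\nu)^{-1/2}$ from Theorem 3. For the other $m>L$ we have $G(m)\le G(\nu)-c\nu$. By (3) these give a relative error $\ll X^3e^{-c\nu}\ll e^{-c\nu/2}$, since $\nu/L$ is large.

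Finally, the terms $m\le L$ total at most $xL^k$ in absolute value. As $g(\nu)\ge X-u\nu\ge X-2k$, we have $xL^k\le e^{G(\nu)-k}$. So these terms give a relative error $\ll X^{3/2}e^{1/(8v)-k}\ll e^{-k/2}$.

Thus $M_k(x)$ equals (16). Poisson summation gives $\Sigma=\sqrt{2\pi v}\,\Theta$, and $e^{G(\nu)}=x^\sigma e^fX^{-u}(k/eu)^k$. Stirling's formula now yields (4), because $\xi_k$ and $\Gamma^*(e^u)$ are both $1+O((L/k)^c)$.
\end{proof}

\begin{proof}[Deduction of Theorem 1 {\rm(ii)} and {\rm(iii)}]
Let $k>X^{11/8}$, so that $u(\nu)>X^{3/8}$. Consider any $\mu$ with $u(\mu)\ge X^{3/8}/2$. By (10) we have $\mu>X^{2/3}$, and then by (9) we have $\sigma\gg u/L$, so (11) applies. The covariance matrix of $(uW+Y,Y)$ has determinant $u^2\Delta\le Q(u,1)Q(0,1)$. Hence, by (5) and (7),
\[
J(\mu)\ge u'=\frac{Q(u,1)}\Delta\ge\frac{u^2}{Q(0,1)}\gg\frac{u^2}{1+y/\sigma}\gg X^{1/9}.
\]
If instead $\mu>L$ and $u(\mu)<X^{3/8}/2$, then $G'(\mu)=k/(\mu-L)-u\ge X^{3/8}/2$. So $|G'(\mu)|\gg X^{1/9}$ whenever $|\mu-\nu|\ge1/2$.

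It follows that $G(j)\le G(m)-cX^{1/9}$ for integers $L<j<m$, and that $G(j)\le G(m+1)-cX^{1/9}$ for $m+2\le j\le K$. Now $m$ is admissible, and so is $m+1$ whenever the second range is not empty. For these integers, Theorem 3 and (a) show that (3) loses at most a factor $O(X^{3/2})$. So the terms $j>L$ other than $m$ and $m+1$ are negligible. The terms $j\le L$ total at most $xL^k$, which is negligible too, since $m\asymp X/L$ and $k>X$. Applying Theorem 3 to the two remaining terms, where they are admissible, we obtain (ii).

For (iii) we leave the saddle point, and take $y=p_K\sim X$, $u=\sqrt X$ and $\sigma=u/\log y$. Then $B_0\ll\sqrt X$ by (6) and (8). Taking the largest term out of each Euler factor gives $f\le uK-\sigma\log N_K+B_0$. Since $\sigma\log(x/N_K)\le2u$, we find from (3) that
\[
\pi_{K-i}(x)\le\exp\big(B_0+(i+2)u\big)\le\exp\big(O(i\sqrt X)\big)\qquad(i\ge1).
\]
On the other hand $(K-i-L)^k\le(K-L)^ke^{-ik/K}$ when $K-i>L$, and $k/K\ge A_2\sqrt X/2$. We sum over $i$, treat the terms $K-i\le L$ as before, and use $\pi_K(x)\ge1$.
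\end{proof}

\begin{proof}[Proof of Corollary 2, and of Theorem 1 {\rm(i)} for $k=O(L)$]
Suppose that $k\to\infty$ and $\log k=o(L)$. Work at $\mu=\nu$ and put $z=e^u>1$. If $\nu\le AL$ then $z\ll1$. Otherwise $\nu\ll k$, and (10) gives $z\ll k/L$. So $z=X^{o(1)}$, and $\sigma\le2$, since $\sigma>2$ would force $X=-f_\sigma\ll z$. Write $f=-z\log(\sigma-1)+b(u,\sigma)$, where
\[
b=z\log\big((\sigma-1)\zeta(\sigma)\big)+\sum_p\Big\{\log\Big(1+\frac z{p^\sigma-1}\Big)+z\log(1-p^{-\sigma})\Big\}.
\]
For $i+j\le2$ and $1\le\sigma\le2$, applying $\partial_u^i\partial_\sigma^j$ to the summand gives $O(\min(z/p,z^2/p^2)(\log p)^j)$. Thus $\partial_u^i\partial_\sigma^jb\ll z(u+1)^j\log(u+2)$. Also $b(u,1)=\log(\Gamma(z)H(z))$. The equation $f_\sigma=-X$ now gives $\sigma-1=(z/X)(1+O(X^{-1/2}))$, and therefore
\begin{gather*}
x^\sigma e^f\sim x\,(eX/z)^z\,\Gamma(z)H(z),\qquad f_{\sigma\sigma}\sim X^2/z,\qquad D\sim X^2L,\\
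\nu=f_u=z(L-u)+O(z\log(u+2)).
\end{gather*}
In particular $1/v=f_{\sigma\sigma}/D+u/(\nu-L)\to0$ if $k=O(L)$, because then $z\ll1$ and $u^2/k\ll1/L$. So $\Theta\to1$ in this case as well. With $\Phi(t)=L(e^t-1-t)-k\log t$, the right side of (4) is asymptotic to
\[
\xi_k\,\frac{k!\,xH(e^u)e^{\Phi(u)}}{\sqrt{2\pi(k+Lu^2e^u)}},\tag{17}
\]
which is $P_k(x)$ with $u$ in place of $r$. Observe that
\[
\Phi'(r)=0,\qquad\Phi'(u)=zL-\nu=zu+O(z\log(u+2)),\qquad\Phi''(t)=Le^t+k/t^2 .
\]

If $k=O(L)$, these give $u-r\ll1/L$ and $\Phi(u)-\Phi(r)\ll1/L$. As $r\gg L^{-1/2}$, the quantity (17) is asymptotic to $P_k(x)$, and (4) follows from Gorodetsky's formula (2). Every sequence has a subsequence on which $k/L$ is bounded or tends to infinity, so this completes the proof of Theorem 1.

If $k/L\to\infty$, then $r\sim\log(k/L)$. From $L|e^u-e^r|\le|\Phi'(u)|=o(zL)$ we get $u=r+o(1)$. Between $r$ and $u$ we have $\Phi''\sim zL$, so $u-r\sim r/L$ and $\Phi(u)-\Phi(r)\sim zr^2/(2L)$. Moreover
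\[
\frac d{dt}\log H(e^t)=b_u(t,1)-e^t\frac{\Gamma'}\Gamma(e^t)\sim-te^t,
\]
so $\log H(e^u)-\log H(e^r)\sim-zr^2/L$. Adding these two estimates and using $zr\sim k/L$, we obtain the Corollary.
\end{proof}

\begin{proof}[Proof of Proposition 5]
We have $\Prob(a_p=0)\Prob(a_p=1)\asymp e^{-|\tau_p|}$, and changing $a_p$ from $0$ to $1$ changes $Z_p$ by $\theta+t\tau_p$. Compare $Z_p$ with an independent copy $Z_p'$, using $|\E e^{iZ_p}|^2=\E\cos(Z_p-Z_p')$ and $2\Var Z_p=\E(Z_p-Z_p')^2$. This gives
\[
|\phi|\le e^{-cS},\qquad Q\gg\sum_pe^{-|\tau_p|}(\theta+t\tau_p)^2\gg S,\qquad\text{where}\quad S=\sum_pe^{-|\tau_p|}\sin^2\frac{\theta+t\tau_p}2 .\tag{18}
\]
The main task is to bound $S$ from below for $|\theta|\le\pi$ and $|t|\le T$.

\emph{Suppose first that $\mu$ is regular.} Huxley's theorem [10] states that for fixed $\delta>0$ the interval $[P,P+\lambda]$ contains $(1+o(1))\lambda/\log P$ primes as $P\to\infty$, uniformly for $P^{7/12+\delta}\le\lambda\le P$. Let $I\subset[0,\infty)$ be an interval with $1/(4T)\le|I|\le1$. The condition $\tau_p\in I$ confines $p$ to an interval starting at some $P\ge y$, of length $\asymp P|I|/\sigma\gg P^{0.585}$. Since $0.585>7/12$, we obtain
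\[
\sum_{\tau_p\in I}e^{-\tau_p}\asymp\int_Iw(\tau)\,d\tau.\tag{19}
\]
Using $(1+\tau)/(u+\tau)\le\min(1,(1+\tau)/u)$, we find that $\int_0^\infty w(\tau)(1+\tau)^jd\tau\ll U\eta^{-j}$ for $j=2,3$. By (8), the primes $p\le y$ contribute $O(y/u)$ to (6), and $\sqrt y\ll y/u\ll U$. So $B_0\ll V$ and $B_j\ll U\eta^{-j}$ for $j=2,3$. Writing $s=t/\eta$, we deduce from (5) that
\[
Q\ll V\theta^2+Us^2,\qquad Q_3\ll V|\theta|^3+U|s|^3.\tag{20}
\]

On an interval of length $1/T$, the quantity $(\theta+t\tau)/2$ varies by at most $1/2$. Hence $\sin^2((\theta+t\tau)/2)$ is comparable to its maximum over the interval, throughout either the first or the last quarter. By (19),
\[
S\gg\int_0^\infty w(\tau)\sin^2\frac{\theta+t\tau}2\,d\tau .
\]
The mean of $\sin^2((\theta+t\tau)/2)$ over $0\le\tau\le\lambda$ is at least
\[
\frac12\Big(1-\Big|\frac{\sin(t\lambda/2)}{t\lambda/2}\Big|\Big)\gg\min(1,t^2\lambda^2).
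\]
In this range $\theta^2\ll\sin^2((\theta+t\tau)/2)+\min(1,t^2\lambda^2)$, so the mean is in fact $\gg\theta^2+\min(1,t^2\lambda^2)$. The decreasing function $w$ is a positive superposition of the functions $1_{[0,\lambda]}$. Therefore
\[
S\gg\int_0^\infty w(\tau)\big(\theta^2+\min(1,t^2\tau^2)\big)d\tau\gg V\theta^2+y\int_0^1\frac{\min(1,s^2\lambda^2)}{h+\lambda}\,d\lambda.\tag{21}
\]

For $|s|\le1$ this reads $S\gg V\theta^2+Us^2$. Together with (18), (20) and homogeneity, it proves (c). Part (a) follows, since $V\ge U\gg\epsilon^{-2}$ and $UV/\eta^2\ll y\mu(X/y)^2\ll X^3$. It also shows that $|\phi|\le e^{-cQ}$ for $|s|\le1$. So this part of the region in (b) contributes $\ll\Delta^{-1/2}\exp(-cy^{1/1000})$.

For $|s|\ge1$, the last term in (21) is at least $U/3$, and also at least $y\log\frac{h+1}{h+1/|s|}$. As $y$ is large,
\[
|\phi|\le e^{-cV\theta^2-cU}\Big(\frac{h+1/|s|}{h+1}\Big)^{2}\ll e^{-cV\theta^2-cU}(h+s^{-2}).
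\]
The integral of this over $|\theta|\le\pi$ and $\eta\le|t|\le T$ is
\[
\ll\eta V^{-1/2}e^{-cU}uT\ll\Delta^{-1/2}U^{1/2}uTe^{-cU}.
\]
Since $U\gg\sqrt y$, part (b) follows.

\emph{Suppose now that $\mu=m$ is admissible and $\sigma>y^{0.41}$.} Then $y\asymp X$, and $\Delta\ll y^2$ by (5) and (7). The primes that matter may now lie in an interval too short for any known theorem, so we use the saddle point equations to produce them. Let
\[
\mathcal P=\{p:|\tau_p|\le8\ell\},\qquad B=\sum_{p\in\mathcal P}e^{-|\tau_p|}.
\]
Every excess other than the $|\tau_p|$ with $p\in\mathcal P$ is larger than $8\ell$. By (7), these other excesses contribute $O(1/y)$ to each of $B_0,\dots,B_3$. Now $\E Y=\sigma X-um$, while $Y$ takes the value $\sigma\log N_m-um$ at $\mathbf n=N_m$. Hence
\[
\sigma X^{-1/100}\le\sigma\log(x/N_m)\le\E Y-\min Y\le B_1\le8\ell B+O(1/y).
\]
Thus $B\gg\sigma y^{-1/100}/\ell\ge y^{0.4}/\ell$. As $B$ is large, (7) also gives $B\ll y/\sigma$.

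The primes in $\mathcal P$ are distinct integers below $2y$, so the points $\tau_p$ are at least $\sigma/(2y)$ apart. Put $\rho=\min(1,|\theta|+|t|)$ and $\delta=c_0B\sigma/(\ell y)\le1/4$, where $c_0>0$ is a small constant. Call $\tau\in[-8\ell,8\ell]$ \emph{bad} if $\theta+t\tau$ is at distance less than $\delta\rho$ from $2\pi\Z$.

If $|t|\le\rho/(32\ell)$, then $|\theta|\ge\rho/2$ and $|t\tau|\le\rho/4$, so no $\tau$ is bad. Otherwise the bad $\tau$ form $O(1+|t|\ell)$ intervals, each of length at most $2\delta\rho/|t|$. Their total length is $O(\delta\ell)$. So the number of bad $\tau_p$ is $O(\delta\ell y/\sigma+T\ell)$, which is at most $B/2$ if $c_0$ is small enough. The remaining primes give
\[
S\gg B\delta^2\rho^2\gg\frac{B^3\sigma^2}{\ell^2y^2}\,\rho^2\gg\frac{\sigma^5}{y^{2.03}\ell^5}\,\rho^2\gg y^{1/60}\rho^2.\tag{22}
\]
By (18) and homogeneity, $Q\gg y^{1/60}(\theta^2+t^2)$.

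Arguing as for (5), but keeping the primes of $\mathcal P$ separate, we have for $j=2,3$ that
\[
\sum_p\E|Z_p-\E Z_p|^j\ll\sum_{p\in\mathcal P}e^{-|\tau_p|}|\theta+t\tau_p|^j+(|\theta|+|t|)^j.\tag{23}
\]
Taking $j=3$ and using (18), we get $Q_3\ll\ell(|\theta|+|t|)Q\ll\ell y^{-1/120}Q^{3/2}$. This completes (a).

If $|\theta|+|t|\le1/(8\ell)$, then (23) with $j=2$, together with (22), gives $Q\ll S$. If $|\theta|+|t|>1/(8\ell)$, then (22) gives $S\gg y^{1/60}/\ell^2$. So $|\phi|\le\exp(-cy^{1/1000})$ throughout the region in (b). That region has area $O(T)$ and $\Delta\ll y^2$, so (b) follows.
\end{proof}

The saddle point used here is that of Hildebrand and Tenenbaum. Reading a saddle point integral as a local limit theorem is a device going back to Khinchin, and controlling a Hessian through its third derivatives is the self-concordance familiar from convex optimization. The bound behind Theorem 1 (iii) is in the spirit of [3], where the Brun--Titchmarsh inequality leads to counts of size $\exp(O(\sqrt{\log x}))$.

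What lets us reach the top of the range is the second half of the last proof. The room between $N_m$ and $x$ forces many primes to lie near $y$ on the relevant scale, and distinct integers cannot crowd too closely around an arithmetic progression. For $m\le K-1$ this argument works once $\sigma$ is a little larger than $y^{2/5}$, while primes in short intervals take care of $\sigma$ almost up to $y^{5/12}$. The two ranges overlap because $7/12<3/5$, and so no unproved hypothesis is needed.

We have not tried to optimize $c$ or the exponent $1/100$. When $\log(x/N_K)<X^{-1/100}$ we leave the single quantity $\pi_K(x)$ unevaluated; at the bottom of that range it depends on individual gaps between the primes near $p_K$. Our argument also relies on the Euler product, and so it does not extend the sieve-theoretic Propositions 3 and 4 of [5].

\begin{thebibliography}{99}
\bibitem{1} H. Delange, \emph{Sur le nombre des diviseurs premiers de $n$}, C. R. Acad. Sci. Paris 237 (1953), 542--544.
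\bibitem{2} P. Erd\H os and M. Kac, \emph{The Gaussian law of errors in the theory of additive number theoretic functions}, Amer. J. Math. 62 (1940), 738--742.
\bibitem{3} P. Erd\H os and J.-L. Nicolas, \emph{Sur la fonction: nombre de facteurs premiers de $N$}, Enseign. Math. 27 (1981), 3--27.
\bibitem{4} O. Gorodetsky, \emph{High and odd moments in the Erd\H os--Kac theorem}, arXiv:2501.00351.
\bibitem{5} A. Granville and K. Soundararajan, \emph{Sieving and the Erd\H os--Kac theorem}, in: Equidistribution in number theory, an introduction, Springer, 2007, 15--27.
\bibitem{6} H. Halberstam, \emph{On the distribution of additive number-theoretic functions}, J. London Math. Soc. 30 (1955), 43--53.
\bibitem{7} G. H. Hardy and S. Ramanujan, \emph{The normal number of prime factors of a number $n$}, Quart. J. Math. 48 (1917), 76--92.
\bibitem{8} D. Hensley, \emph{The distribution of round numbers}, Proc. London Math. Soc. 54 (1987), 412--444.
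\bibitem{9} A. Hildebrand and G. Tenenbaum, \emph{On the number of prime factors of an integer}, Duke Math. J. 56 (1988), 471--501.
\bibitem{10} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. 15 (1972), 164--170.
\bibitem{11} S. Kerner, \emph{R\'epartition d'entiers avec contraintes sur les diviseurs}, thesis, Universit\'e Nancy 1, 2002.
\bibitem{12} A. Selberg, \emph{Note on a paper by L. G. Sathe}, J. Indian Math. Soc. 18 (1954), 83--87.
\bibitem{13} S. Shorrosh, \emph{On the number of prime factors of a polynomial}, arXiv:2612.09605.
\bibitem{14} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.
\end{thebibliography}

\end{document}
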